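\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}[1]{\mathbf{#1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ddd}{\mathsf{d}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\SK}{\mathbb{S}\mathcal{K}}
\DeclareMathOperator{\SMP}{SMP}
\DeclareMathOperator{\Con}{Con}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}

\begin{document}

\title[Subpower Membership in Residually Small Varieties]
{A Short Proof of Tractability for Subpower Membership
in Residually Small Varieties with Cube Terms}
\author{Claude}
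\date{Autonomous unpublished manuscript}

\begin{abstract}
Bulatov, Mayr, and Szendrei proved that the subpower membership problem
$\SMP(\K)$ is in $\PP$ whenever $\K$ is a finite set of finite algebras in a
residually small variety with a cube term. We give a short proof of this
theorem. We show that a subdirect product in such a variety is the intersection
of polynomially many of its saturations by commutators, and that membership in
each saturation is decided by one system of linear congruences. The proof needs
no subdirectly irreducible algebras, no similarity, and no structure theory of
critical relations.
\end{abstract}

\maketitle

\section{Introduction}

Given some elements of an algebra, can a further element be produced from them
by the operations? The subpower membership problem asks this question in direct
products whose factors come from a fixed finite set $\K$ of finite algebras.

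\medskip
\noindent $\SMP(\K)$:
\begin{itemize}
\item INPUT: Algebras $\al A_1,\dots,\al A_n\in\K$ and tuples
$a_1,\dots,a_k,b$ in their product.
\item QUESTION: Do $a_1,\dots,a_k$ generate a subalgebra that contains $b$?
\end{itemize}
\medskip

The problem can be EXPTIME-complete \cite{Kozik}. It is in $\PP$ for groups
\cite{FHL} and, by the Baker--Pixley Theorem \cite{BP}, for algebras with a near
unanimity term. Both kinds of algebras have a cube term \cite{BIMMVW}.
Motivated by constraint satisfaction, Idziak, Markovi\'c, McKenzie, Valeriote,
and Willard \cite{IMMVW} asked whether a cube term always makes the problem
tractable. To our knowledge this is still open; see \cite{Kom,FKR,Wynne} for
recent progress on nilpotent algebras. The main theorem of Bulatov, Mayr, and
Szendrei \cite{BMS} answers the question in the residually small case.

\begin{thm}[\cite{BMS}]\label{thm-main}
Let $\K$ be a finite set of finite algebras in a residually small variety with
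a cube term. Then $\SMP(\K)\in\PP$.
\end{thm}

The proof in \cite[Sections~5--6]{BMS} starts from the structure theorem of
Kearnes and Szendrei for critical relations \cite[Theorem~2.5]{KS}. It replaces
each coordinate by its subdirectly irreducible quotients, and sorts the new
coordinates into classes according to similarity and to isomorphisms modulo the
centralizers of the monoliths. A representation theorem then reduces membership
to small projections and to these classes, and a second algorithm handles each
class by a computation in abelian groups. Brady's notes \cite{Brady} outline the
same route. Mayr and Szendrei \cite{MS} build on this reduction to extend the
theorem to supernilpotent centralizers, and Bul\'in and Kompatscher \cite{BK} use
critical relations in a similar way to obtain short primitive positive
definitions.

We prove Theorem~\ref{thm-main} directly, keeping the original coordinates.
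Let $\al B$ be a subdirect subalgebra of $\al A_1\times\dots\times\al A_n$. For a
set $I$ of coordinates, the kernel of the projection of $\al B$ onto $I$ induces
a congruence $\beta^I_j$ on each factor $\al A_j$. In
Section~\ref{sec-structure} we show that, in a residually small variety with a
$\ddd$-cube term,
\begin{quote}
\emph{a tuple lies in $\al B$ if and only if, for every $I$ with $|I|<\ddd$, it
lies in $\al B$ modulo the commutators $[\beta^I_j,\beta^I_j]$.}
\end{quote}
The proof takes one application of a parallelogram term and one chain of
commutator inequalities. Factoring out these commutators makes each $\beta^I_j$
abelian, so each $I$ leaves a linear problem, which we solve in
Section~\ref{sec-algorithm}. The argument does not require the language to be
finite, as was assumed in \cite{BMS}.

Several ideas come from the earlier proofs. The aim of reducing to abelian
groups, the use of a maximal subalgebra that omits $b$, and the way generators
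for the groups are found in Lemma~\ref{lem-linear} are from \cite{BMS}.
Claim~\ref{clm-forks} is a one-coordinate variant of the parallelogram property
established in \cite[Theorem~3.6]{KS}. What is new is the criterion displayed
above and its proof, which take the place of the structure theorem, the
representation theorem, and the reduction between the two algorithms. The only
algebraic results we use without proof are the three background theorems of
Section~\ref{sec-prelim}, all of which the original proof uses as well.

\section{Preliminaries}\label{sec-prelim}

\subsection{Algebras and products}

Our terminology follows \cite{BS}. We put $[n]:=\{1,\dots,n\}$, write
$\langle X\rangle$ for the subalgebra generated by $X$, and write $\SK$ for the
set of subalgebras of members of $\K$. Let
$\al A=\al A_1\times\dots\times\al A_n$. The projections of a tuple $x$ and of a
subset $B$ of $A$ onto $I\subseteq[n]$ are $x|_I$ and $B|_I$, and $x|_j$ is the
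$j$-th entry of $x$. A subalgebra $\al B\le\al A$ is \emph{subdirect} if
$B|_j=A_j$ for all $j$. For $\theta\in\Con(\al A)$, the \emph{saturation}
$B[\theta]$ is the union of the $\theta$-classes that meet $B$.

If $f\colon\al C\to\al D$ is an onto homomorphism and $\theta\in\Con(\al C)$,
then $f(\theta)$ denotes the congruence of $\al D$ \emph{generated} by the pairs
$(f(x),f(y))$ with $(x,y)\in\theta$.

\subsection{Cube terms and parallelogram terms}

Let $\ddd\ge2$. A term $t$ is a \emph{$\ddd$-cube term} for a variety $\V$ if
$\V$ satisfies $\ddd$ identities of the form $t(v_1,\dots,v_r)=y$ with
$v_1,\dots,v_r\in\{x,y\}$, such that each argument position holds $x$ in at
least one of them. We use this hypothesis in the following standard form.

\begin{thm}[{\cite[Theorems~2.7 and~4.4]{BIMMVW}, \cite[Theorem~3.5]{KS}}]
\label{thm-cube}
A variety with a $\ddd$-cube term is congruence modular. It also has a
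$(1,\ddd-1)$-parallelogram term, that is, a $(\ddd+3)$-ary term $P$ satisfying
\begin{align}
P(x,x,y,\ z,y,\dots,y)&=y,\label{eq-P1}\\
P(y,x,x,\ y,\dots,y,z,y,\dots,y)&=y,\label{eq-P2}
\end{align}
where in \eqref{eq-P2} the variable $z$ may stand in any one of the last
$\ddd-1$ positions.
\end{thm}

\subsection{The commutator and residual smallness}

A variety is \emph{residually small} if the cardinalities of its subdirectly
irreducible members are bounded. A congruence $\beta$ is \emph{abelian} if
$[\beta,\beta]=0$. We need the following facts from the book of Freese and
McKenzie.

\begin{thm}[{\cite[Chapter~4 and Theorem~10.14]{FM}}]\label{thm-comm}
Let $\V$ be congruence modular, $\al C\in\V$, and $\alpha,\beta\in\Con(\al C)$.
\begin{enumerate}
\item The commutator is monotone in both arguments, and
$[\alpha,\beta]\le\alpha\wedge\beta$.
\item $f([\alpha,\beta])=[f(\alpha),f(\beta)]$ for every onto homomorphism
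$f\colon\al C\to\al D$.
\item If $\V$ is residually small, then
$\alpha\wedge[\beta,\beta]=[\alpha\wedge\beta,\beta]\le[\alpha,\beta]$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Chapter~5]{FM}}]\label{thm-abelian}
A congruence modular variety has a ternary term $m$ such that the following hold
for every abelian congruence $\beta$ of any of its members.
\begin{enumerate}
\item Each $\beta$-class, with any chosen element $o$ as zero, is an abelian
group under $x+y:=m(x,o,y)$, and $m(x,y,z)=x-y+z$ on this class.
\item If $t$ is a $k$-ary term and $x_r\equiv_\beta y_r\equiv_\beta z_r$ for all
$r\in[k]$, then
\[
t\bigl(m(x_1,y_1,z_1),\dots,m(x_k,y_k,z_k)\bigr)
=m\bigl(t(\bar x),t(\bar y),t(\bar z)\bigr).
\]
\end{enumerate}
\end{thm}

In the setting of Theorem~\ref{thm-abelian}, suppose that $x_r\equiv_\beta y_r$
for all $r\in[k]$. Let $h_0:=t(y_1,\dots,y_k)$, and let $h_r$ be the value
obtained when $y_r$ alone is replaced by $x_r$. Then, in the group on the
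$\beta$-class of $h_0$,
\begin{equation}\label{eq-linear}
t(x_1,\dots,x_k)=h_0+\sum_{r=1}^k(h_r-h_0).
\end{equation}
Indeed, the elements $g_r:=t(x_1,\dots,x_r,y_{r+1},\dots,y_k)$ satisfy $g_0=h_0$
and $g_r=m(g_{r-1},h_0,h_r)=g_{r-1}+(h_r-h_0)$.

\section{Subdirect Products and Their Saturations}\label{sec-structure}

The following assumption is in force for the rest of the paper.

\begin{asm}\label{asm-V}
$\V$ is a residually small variety with a $\ddd$-cube term, $\ddd\ge2$.
\end{asm}

\begin{defi}\label{def-gamma}
Let $\al B$ be a subdirect subalgebra of
$\al A=\al A_1\times\dots\times\al A_n$, where $\al A_1,\dots,\al A_n\in\V$. For
$I\subseteq[n]$ and $j\in[n]$, let $\beta^I_j$ be the congruence of $\al A_j$
generated by
\[
\{(x|_j,y|_j): x,y\in B,\ x|_I=y|_I\},
\]
and put
\[
\gamma^I_j:=[\beta^I_j,\beta^I_j],\qquad
\gamma^I:=\gamma^I_1\times\dots\times\gamma^I_n\in\Con(\al A).
\]
\end{defi}

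Note that $\beta^I_j$ depends only on $B|_{I\cup\{j\}}$, and that
$\beta^I_j=\gamma^I_j=0$ for $j\in I$.

\begin{thm}\label{thm-saturation}
In the notation of Definition~\ref{def-gamma},
\[
B=\bigcap_{I\subseteq[n],\ |I|<\ddd}B[\gamma^I].
\]
\end{thm}

\begin{proof}
Every saturation of $B$ contains $B$. Conversely, let $b\in A\setminus B$; we
look for a set $I$ with $|I|<\ddd$ and $b\notin B[\gamma^I]$. Choose a subalgebra
$\al M\le\al A$ that is maximal among those containing $B$ and omitting $b$
(by Zorn's Lemma, if $\al A$ is infinite). Like $\al B$, it is subdirect.

A \emph{$j$-neighbor} is a tuple in $M$ that agrees with $b$ outside coordinate
$j$. For $\tau\subseteq A_j^2$, a \emph{$\tau$-move} replaces the $j$-th entry
$x|_j$ of a tuple $x$ by an element $y$ with $(x|_j,y)\in\tau$.

\begin{clm}\label{clm-moves}
Let $\tau$ be a reflexive subalgebra of $\al A_j^2$. If no $j$-neighbor $w$
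satisfies $(w|_j,b|_j)\in\tau$, then $M$ is closed under $\tau$-moves.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm-moves}]
The tuples obtained from $M$ by one $\tau$-move form a subalgebra of $\al A$.
It contains $M$ because $\tau$ is reflexive, and it omits $b$ by hypothesis. By
maximality it equals $\al M$.
\renewcommand{\qedsymbol}{$\diamond$}
\end{proof}

Let $J$ be the set of all $j$ for which a $j$-neighbor exists, and choose
$I\subseteq J$ of size $\min\{|J|,\ddd-1\}$. It suffices to prove that, for every
$j\in[n]$,
\begin{equation}\label{eq-goal}
\text{no $j$-neighbor $w$ satisfies $(w|_j,b|_j)\in\gamma^I_j$.}
\end{equation}
For then $M$ is closed under $\gamma^I_j$-moves for all $j$, by
Claim~\ref{clm-moves}. Changing one coordinate at a time, we get
$B[\gamma^I]\subseteq M$, and so $b\notin B[\gamma^I]$.

For $j\notin J$, statement \eqref{eq-goal} is vacuous. For $j\in I$ it holds
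because $\gamma^I_j=0$ and $b\notin M$. So fix $j\in J\setminus I$. Then
$I\ne J$, and hence $I=\{i_1,\dots,i_{\ddd-1}\}$ has exactly $\ddd-1\ge1$
elements. Choose an $i_r$-neighbor $c_r$ for each $r\in[\ddd-1]$, and let
\[
\varphi:=\{(u|_j,v|_j): u,v\in M\text{ agree outside coordinate }j\}.
\]

\begin{clm}\label{clm-forks}
No $j$-neighbor $w$ satisfies $(w|_j,b|_j)\in\varphi$. Moreover, $\varphi$ is a
congruence of $\al A_j$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm-forks}]
Suppose that $w$ is a $j$-neighbor, and that $u,v\in M$ agree outside $j$ and
have $u|_j=w|_j$ and $v|_j=b|_j$. Consider the tuple
\[
P(w,u,v,\ w,c_1,\dots,c_{\ddd-1})\in M.
\]
In coordinate $j$ the arguments are $(w|_j,w|_j,b|_j,\ w|_j,b|_j,\dots,b|_j)$, so
the value is $b|_j$ by \eqref{eq-P1}. In a coordinate $\ell\ne j$ the first four
arguments are $b|_\ell,u|_\ell,u|_\ell,b|_\ell$, and at most one of the others
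differs from $b|_\ell$, so the value is $b|_\ell$ by \eqref{eq-P2}. Thus
$b\in M$, a contradiction.

Since $\al M$ is subdirect, $\varphi$ is a reflexive and symmetric subalgebra of
$\al A_j^2$. By Claim~\ref{clm-moves}, $M$ is closed under $\varphi$-moves. This
gives transitivity: if $u,v\in M$ agree outside $j$ and $(v|_j,y)\in\varphi$,
then replacing $v|_j$ by $y$ keeps $v$ in $M$, so $(u|_j,y)\in\varphi$.
\renewcommand{\qedsymbol}{$\diamond$}
\end{proof}

Let $\pi\colon\al M\to\al A_j$ be the projection, which is onto. Let
$\eta,\nu\in\Con(\al M)$ be the kernels of the projections onto $I$ and onto
$[n]\setminus(I\cup\{j\})$, respectively, and put $\alpha:=\pi(\nu)$ and
$\beta:=\pi(\eta)$. Two tuples of $M$ are related by $\nu\wedge\eta$ exactly when
they agree outside $j$, so $\pi(\nu\wedge\eta)=\varphi$ by
Claim~\ref{clm-forks}. Also $\beta^I_j\le\beta$, because $B\subseteq M$. Now
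Theorem~\ref{thm-comm} yields
\begin{equation}\label{eq-chain}
\alpha\wedge\gamma^I_j\ \le\ \alpha\wedge[\beta,\beta]\ \le\ [\alpha,\beta]
\ =\ \pi([\nu,\eta])\ \le\ \pi(\nu\wedge\eta)\ =\ \varphi.
\end{equation}
Let $w$ be any $j$-neighbor. The tuples $w$ and $c_1$ agree outside $\{i_1,j\}$,
so they are $\nu$-related, and therefore $(w|_j,b|_j)=(w|_j,c_1|_j)\in\alpha$.
By Claim~\ref{clm-forks} this pair is not in $\varphi$, so by \eqref{eq-chain} it
is not in $\gamma^I_j$. This proves \eqref{eq-goal} and the theorem.
\end{proof}

\begin{rem}
Residual smallness was used only for the second inequality in \eqref{eq-chain},
but it cannot be dropped. Let $\al Q$ be the quaternion group, for which
$\ddd=2$, and let
\[
B:=\{(x,\varepsilon x,y,\varepsilon y):x,y\in Q,\ \varepsilon=\pm1\},
\qquad b:=(1,-1,1,1)\notin B.
\]
If $I\subseteq\{1,2\}$, then $\gamma^I_4$ is congruence modulo $\{\pm1\}$, so $b$
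is $\gamma^I$-related to $(1,-1,1,-1)\in B$. If $I\subseteq\{3,4\}$, then the
same holds for $\gamma^I_2$, so $b$ is $\gamma^I$-related to $(1,1,1,1)\in B$.
\end{rem}

\section{An Algorithm Based on Theorem~\ref{thm-saturation}}
\label{sec-algorithm}

It remains to decide membership in a single saturation $B[\gamma^I]$. Let
$\al B$ be as in Definition~\ref{def-gamma}, generated by $X=\{a_1,\dots,a_k\}$
with $k\ge1$. Fix $b\in A$ and $I\subseteq[n]$, and let a bar denote the image in
$\al A/\gamma^I=\prod_j\al A_j/\gamma^I_j$. Choose $Y\subseteq X$ with
$Y|_I=X|_I$, and put
\begin{equation}\label{eq-H}
H:=\Bigl\{h\in\bigcup_{x\in X}\langle Y\cup\{x\}\rangle\ :\ h|_I=b|_I\Bigr\}
\ \subseteq\ B.
\end{equation}

By Theorem~\ref{thm-comm}(2), $\beta^I_j/\gamma^I_j$ is an abelian congruence of
$\al A_j/\gamma^I_j$. If $H\neq\emptyset$, fix $o\in H$. Let $\al G_j$ be the
abelian group with zero $\bar o|_j$ that Theorem~\ref{thm-abelian} puts on the
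$\beta^I_j/\gamma^I_j$-class of $\bar o|_j$, and let
$\al G:=\al G_1\times\dots\times\al G_n$. The tuples in $H$ agree on $I$, so
their $j$-th entries are $\beta^I_j$-related for every $j$. Hence
$\bar H\subseteq G$.

\begin{lem}\label{lem-linear}
We have $b\in B[\gamma^I]$ if and only if $H\neq\emptyset$ and $\bar b$ lies in
the subgroup of $\al G$ generated by $\bar H$.
\end{lem}

\begin{proof}
The group operations of $\al G$ are $m(x,\bar o,y)$ and $m(\bar o,x,\bar o)$, and
$\bar o\in\bar H\subseteq\bar B$. So the subgroup generated by $\bar H$ is
contained in $\bar B$. If it contains $\bar b$, then $b\in B[\gamma^I]$.

Conversely, let $b$ be $\gamma^I$-related to $c=t(a_1,\dots,a_k)$ for a term $t$.
Since $\gamma^I_i=0$ for $i\in I$, we have $c|_I=b|_I$. For each $r\in[k]$ choose
$y_r\in Y$ with $y_r|_I=a_r|_I$, and put
\[
h_0:=t(y_1,\dots,y_k),\qquad
h_r:=t(y_1,\dots,y_{r-1},a_r,y_{r+1},\dots,y_k).
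\]
All of these tuples agree with $c$ on $I$, and
$h_0,h_r\in\langle Y\cup\{a_r\}\rangle$. Hence $h_0,\dots,h_k\in H$. For all $r$
and $j$, the entries $a_r|_j$ and $y_r|_j$ are $\beta^I_j$-related. So we may
apply \eqref{eq-linear} in each $\al A_j/\gamma^I_j$, and we obtain
$\bar b=\bar c=\bar h_0+\sum_{r=1}^k(\bar h_r-\bar h_0)$ in $\al G$.
\end{proof}

\begin{algorithm}[ht]
\caption{For $\SMP(\K)$, where $\K\subseteq\V$}\label{alg-smp}
\begin{algorithmic}[1]
\REQUIRE $a_1,\dots,a_k,b\in\al A_1\times\dots\times\al A_n$ with
$\al A_1,\dots,\al A_n\in\K$
\ENSURE whether $b$ lies in $\al B:=\langle X\rangle$, where
$X:=\{a_1,\dots,a_k\}$
\STATE replace each $\al A_j$ by $\al B|_j$; \textbf{return} NO if
$b|_j\notin B|_j$ for some $j$
\FOR{$I\subseteq[n]$ with $|I|<\ddd$}
\STATE for each $j\in[n]$, compute $\beta^I_j$ and $\gamma^I_j$ from
$B|_{I\cup\{j\}}$
\STATE choose a minimal $Y\subseteq X$ with $Y|_I=X|_I$, and list the set $H$ in
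\eqref{eq-H}
\STATE \textbf{return} NO if $H=\emptyset$; otherwise pick $o\in H$ and form
$\al G$
\STATE \textbf{return} NO if $\bar b$ is not in the subgroup of $\al G$
generated by $\bar H$
\ENDFOR
\STATE \textbf{return} YES
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\K$ be a finite set of finite algebras in a variety $\V$ as in
Assumption~\ref{asm-V}. We show that Algorithm~\ref{alg-smp} solves $\SMP(\K)$ in
polynomial time. We may assume $k\ge1$: the empty set generates either the empty
set or the same subalgebra as the value of a constant symbol.

We begin with correctness. A negative answer in Step~1 is clearly right, and
after that step $\al B$ is a subdirect subalgebra of a product that contains
$b$. By Lemma~\ref{lem-linear}, Steps~3--6 return NO exactly when
$b\notin B[\gamma^I]$. By Theorem~\ref{thm-saturation}, this happens for some $I$
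exactly when $b\notin B$.

For the running time, let $s$ be the largest size of a member of $\K$, and let
$N:=s^{\ddd}+1$. Since $\K$ is a finite set of finite algebras, there is a finite
list of $N$-ary terms such that every $N$-ary term agrees throughout $\K$ with
one on the list. Thus any $N$ or fewer tuples in a product of $n$ members of
$\SK$ generate a subalgebra of bounded size, which we can list in time $O(n)$ by
evaluating these terms. The congruences of the members of $\SK$, their
commutators, and the groups that can occur as $\al G_j$ are likewise finite data
that depend only on $\K$.

A projection of $X$ onto at most $\ddd$ coordinates has at most $s^{\ddd}$
distinct elements, so the corresponding projection of $B$ is found in time
$O(k)$. Hence Steps~1 and~3 take time $O(kn)$. In Step~4 we have
$|Y|\le s^{\ddd-1}$, so $H$ has $O(k)$ elements, and Steps~4--5 take time
$O(kn)$. In Step~6 we first check that $\bar b\in G$. After each $\al G_j$ is
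written as a product of cyclic groups, the equation
\[
\bar b=\sum_{h\in H}\lambda_h\bar h\qquad(\lambda_h\in\mathbb Z)
\]
becomes a system of $O(n)$ linear congruences in $O(k)$ unknowns, with moduli at
most $s$. Its solvability can be decided in polynomial time \cite{KB}. Since the
loop is executed $O(n^{\ddd-1})$ times, the whole algorithm runs in polynomial
time.
\end{proof}

\end{document}
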